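\documentclass[11pt]{amsart}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{asm}{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\newcommand{\fl}[1]{\lfloor #1 \rfloor}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fX}{\mathfrak X}
\newcommand{\fW}{\mathfrak W}
\DeclareMathOperator{\osc}{osc}

\title[Recurrent excited random walks: a short proof]{A short proof of the functional limit law for recurrent excited random walks with periodic cookie stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study excited random walks on $\Z$ with periodic cookie stacks in the non-boundary recurrent regime. Kosygina and Peterson proved that the diffusive scaling limit of such a walk is a Brownian motion perturbed at its extrema. We give a short proof of their theorem, for the same parameters and in the same topology. It uses no tail asymptotics or diffusion approximations for branching-like processes, and no preliminary estimates of the range or of the maximal local time. Rarely visited sites are controlled by the extinction of a Markov chain, which we prove directly. The diffusive scale and tightness are then deduced from an approximate form of the limiting equation. Apart from the well-posedness of that equation, only textbook results are quoted.
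\end{abstract}

\maketitle

\section{Introduction}

An excited random walk (ERW) on $\Z$ takes each step with a bias determined by how often it has been at its present position. The biases are listed in a \emph{cookie environment}, an array of numbers $\omega_x(j)\in[0,1]$ indexed by $x\in\Z$ and $j\ge1$. The walk starts at $X_0=0$, makes steps of size $\pm1$, and satisfies
\[
 P(X_{n+1}=X_n+1\mid X_0,\dots,X_n)=\omega_{X_n}\bigl(\#\{k\le n: X_k=X_n\}\bigr).
\]
One calls $\omega_x(j)$ the $j$-th cookie in the stack at $x$, and thinks of each visit as using up one cookie.

The model goes back to Benjamini and Wilson \cite{BW03} and Zerner \cite{Zer05}; see \cite{KZ13} for a survey. It is best understood when the stacks are i.i.d.\ and all cookies beyond a fixed depth equal $1/2$. Recurrence and the type of the limit law are then decided by the expected total drift $\delta$ of a stack \cite{KZ08,KM11,DK12}. This paper concerns the periodic stacks of Kozma, Orenshtein and Shinkar \cite{KOS16}, in which the biased cookies never run out.

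\begin{asm}\label{asm}
There is a sequence $(p_j)_{j\in\Z}$ in $(0,1)$, with period $N\ge 1$ and $\frac1N\sum_{j=1}^Np_j=\frac12$, such that $\omega_x(j)=p_j$ for all $x\in\Z$ and $j\ge1$.
\end{asm}

We write $q_j=1-p_j$. In the notation of \cite{KP16}, the role of $\delta$ passes to the two parameters
\begin{equation}\label{theta}
 \theta=\frac{\sum_{j=1}^N\sum_{i=1}^jq_j(2p_i-1)}{2\sum_{j=1}^Np_jq_j},
 \qquad
 \tilde\theta=\frac{\sum_{j=1}^N\sum_{i=1}^jp_j(1-2p_i)}{2\sum_{j=1}^Np_jq_j}.
\end{equation}
The following criterion is recalled for context and will not be used.

\begin{thm}[\cite{KOS16}]
Under Assumption \ref{asm}, the walk almost surely tends to $+\infty$ if $\theta>1$, tends to $-\infty$ if $\tilde\theta>1$, and returns to the origin infinitely often if $\max\{\theta,\tilde\theta\}\le1$.
\end{thm}

\subsection{Main result: the functional limit theorem in the non-boundary case}

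Let $\fB$ be a standard Brownian motion and let $\alpha,\beta<1$. An \emph{$(\alpha,\beta)$-perturbed Brownian motion} $Z^{\alpha,\beta}$ is a continuous solution of
\begin{equation}\label{pbm}
 Z(t)=\fB(t)+\alpha\sup_{s\le t}Z(s)+\beta\inf_{s\le t}Z(s),\quad t\ge0,\qquad Z(0)=0.
\end{equation}
For all $\alpha,\beta<1$ this equation has a pathwise unique continuous solution, and the solution is adapted to the filtration of $\fB$; see \cite{PW97} and \cite[Theorem 2]{CD99}.

For stacks of bounded depth with $|\delta|<1$, Dolgopyat and Kosygina \cite{DK12} obtained $Z^{\delta,-\delta}$ as the scaling limit of the walk. Dolgopyat \cite{Dol11} had earlier treated non-negative drifts. Our purpose is to give a simpler proof of the corresponding theorem for periodic stacks. The symbol $\overset{J_1}{\Longrightarrow}$ stands for weak convergence in the Skorokhod space $D([0,\infty))$ with the $J_1$ topology.

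\begin{thm}[Kosygina and Peterson {\cite[Theorem 1.7]{KP16}}]\label{thm:main}
Under Assumption \ref{asm}, if $\theta<1$ and $\tilde\theta<1$, then
\[
 \left\{\frac{X_{\fl{nt}}}{a\sqrt n}\right\}_{t\ge0}\xRightarrow[n\to\infty]{J_1}\bigl\{Z^{\theta,\tilde\theta}(t)\bigr\}_{t\ge0},
 \qquad a=\frac12\Bigl(\frac1N\sum_{j=1}^Np_jq_j\Bigr)^{-1/2}.
\]
\end{thm}

We know of two earlier proofs. The original one rests on tail asymptotics and squared Bessel approximations for four branching-like processes, taken from \cite{KP17}. From these, with further arguments from \cite{KM11,DK12} and a coupling to random stacks, it derives bounds on crossing times, the range, the maximal local time and the number of rarely visited sites. The second proof, by Kosygina, Mountford and Peterson \cite{KMP22}, covers Markovian stacks and proceeds by coarse graining and generalized Ray--Knight theorems. Ray--Knight theorems are also an input to the work on related walks in \cite{KMP23} and to the general convergence criterion of \cite{KMMP26}. The proof below needs none of these results.

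\subsection{Overview of the proof and structure of the paper}

As in \cite{KP16}, we show that $X_n$ is close to a martingale plus $\theta M_n+\tilde\theta I_n$, where $M_n$ and $I_n$ are the running maximum and minimum. The simplification comes from two changes.

First, we compare the error with $M_n-I_n+\sqrt n$ instead of $\sqrt n$, so that the size of the range need not be known in advance. A deterministic inequality then bounds the oscillation of the walk on any time interval by a multiple of the oscillation of the martingale plus the error. On $[0,n]$ the error is absorbed, and the range is seen to be diffusive. On short intervals the same inequality gives tightness.

Second, we count rarely visited sites without any rate of decay. If an edge at distance more than $h$ behind the maximum has been crossed only a few times, then a branching-like process started at that edge from a fixed value must survive $h$ generations. This event involves $h$ stacks and does not refer to time. Its probability is small because the process dies out. The strong law of large numbers therefore bounds the number of such edges at all times at once.

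\begin{rem}
The other ingredients come from earlier work. The martingale decomposition and the identification of the limit follow \cite{Dol11,DK12,KP16}. The form of the drift approximation, its treatment by a martingale in the space variable with Azuma's inequality and a union bound, and the use of the identity \eqref{identity} are from \cite[Section 4]{KP16}. The lemmas of Section \ref{sec:ext} are essentially contained in \cite{KOS16}, where Lamperti's method \cite{Lam60} of Lyapunov functions is applied; we include short proofs. The two changes above also have antecedents. Qualitative arguments based on recurrence and spatial stationarity were used for non-negative drifts in \cite{Zer05,Dol11}. Pathwise analysis of an exact discrete version of \eqref{pbm} appears in \cite{Dav96} and in \cite{HLS18}, the latter using identities from \cite{CPY98} and a separate estimate of the range.
\end{rem}

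Section \ref{sec:blp} introduces the branching-like process and proves its extinction. Section \ref{sec:prelim} contains the oscillation inequality and the count of rarely visited sites. Theorem \ref{thm:main} is proved in Section \ref{sec:proof}, and Section \ref{sec:scope} comments on the scope of the argument. Assumption \ref{asm} is in force in Sections \ref{sec:blp}--\ref{sec:proof}.

\section{The associated branching-like process}\label{sec:blp}

\subsection{Construction}

Let $\xi_y(j)$, $y\in\Z$, $j\ge1$, be independent coins, equal to $+1$ (a success) with probability $p_j$ and to $-1$ (a failure) with probability $q_j$. We realize the walk by letting its $j$-th step out of $y$ be $\xi_y(j)$. Let $\tau_y(m)$ be the index of the $m$-th failure at $y$, with $\tau_y(0)=0$, and let
\[
 S_y(m)=\tau_y(m)-m
\]
be the number of successes that precede it. The maps $S_y$, $y\in\Z$, are i.i.d.\ and non-decreasing, and $S_y(0)=0$. We omit the index $y$ when only one stack is involved. The \emph{branching-like process} started from an integer $K\ge0$ is the Markov chain
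\[
 U_0=K,\qquad U_y=S_y(U_{y-1}),\quad y\ge1.
\]
Processes of this type were used for random environments in \cite{KKS75} and brought to ERWs in \cite{BS08,KZ08}.

\subsection{Connection with the walk}

Let $\cE_y(n)$ and $\cD_y(n)$ count the steps from $y$ to $y+1$ and from $y$ to $y-1$, respectively, among the first $n$ steps. Put $\cL_y(n)=\cE_y(n)+\cD_y(n)$. We need three standard pathwise relations. Since the crossings of an edge alternate in direction,
\begin{equation}\label{balance}
 \cE_y(n)-\cD_{y+1}(n)=\ind{y<X_n}-\ind{y<0},\qquad y\in\Z.
\end{equation}
If $y>X_n$, then either no coin at $y$ has been used or the last one used was a failure. Together with \eqref{balance}, this gives
\begin{equation}\label{recursion}
 \cL_y(n)=\tau_y(\cD_y(n))\quad\text{and}\quad \cD_{y+1}(n)=S_y(\cD_y(n))+\ind{y<0},\qquad y>X_n.
\end{equation}
Finally, if $X_k=y\ge1$ with $k<n$, then $\cD_y(k)=\cE_{y-1}(k)-1<\cE_{y-1}(n)$ by \eqref{balance}. Thus every success used at $y$ in the first $n$ steps precedes failure number $\cE_{y-1}(n)$ of that stack, and
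\begin{equation}\label{domination}
 \cE_y(n)\le S_y(\cE_{y-1}(n)),\qquad y\ge1.
\end{equation}

\subsection{The parameters and extinction}\label{sec:ext}

Let $d(j)=\sum_{i=1}^j(2p_i-1)$, $j\ge0$, be the drift in the first $j$ cookies of a stack. By Assumption \ref{asm}, $d$ has period $N$, and in particular it is bounded. Put
\[
 \sigma^2=\frac4N\sum_{j=1}^Np_jq_j,\qquad
 \rho=\frac2N\sum_{j=1}^Nq_jd(j),\qquad
 \tilde\rho=-\frac2N\sum_{j=1}^Np_jd(j),
\]
so that $\theta=\rho/\sigma^2$, $\tilde\theta=\tilde\rho/\sigma^2$ and $a=1/\sigma$. Averaging the equality
\[
 d(j)^2-d(j-1)^2=2(p_j-q_j)d(j)-1+4p_jq_j
\]
over $j=1,\dots,N$ yields
\begin{equation}\label{identity}
 1+\rho+\tilde\rho=\sigma^2.
\end{equation}

\begin{rem}\label{rem:reflect}
The reflected walk $-X$ is an ERW with cookies $(q_j)$. Reflection replaces $d$ by $-d$, preserves $\sigma$, and exchanges $(\rho,\theta)$ with $(\tilde\rho,\tilde\theta)$ and $\cE_y$ with $\cD_{-y}$.
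\end{rem}

\begin{lem}\label{lem:stack}
Let $\psi(m)=E[d(\tau(m))]$ for $m\ge0$. Then
\begin{enumerate}
 \item[(i)] $\psi(m)\to\rho$ as $m\to\infty$;
 \item[(ii)] $E[S(m)]=m+\psi(m)$;
 \item[(iii)] $(S(m)-m)/\sqrt m$ converges in law to a centered Gaussian variable of variance $2\sigma^2$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The first failure after index $i$ occurs at $j>i$ with probability $p_{i+1}\cdots p_{j-1}q_j$. Hence $\tau(m)\bmod N$ is a Markov chain on $\Z/N\Z$ with a strictly positive transition matrix. Writing $q_i=1-p_i$ and telescoping, we get
\[
 \sum_{i=-\infty}^{j-1}q_i\,p_{i+1}\cdots p_{j-1}\,q_j=q_j.
\]
So the probability vector $(2q_j/N)_{j=1}^N$ is stationary, and it is therefore the limiting law of the chain. The mean of $d$ under this law is $\rho$.

(ii) The martingale $\sum_{i=1}^j\xi(i)-d(j)$ has bounded increments, and $E[\tau(m)]\le m/\min_jq_j$. By optional stopping, its value $S(m)-m-d(\tau(m))$ at $j=\tau(m)$ has mean zero.

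(iii) Fix a real $t$, let $m$ be large and put $k=\fl{t\sqrt m}$. The event $S(m)-m\le k$ says that the first $2m+k$ coins include at least $m$ failures, that is, $\sum_{i=1}^{2m+k}\xi(i)\le k$. This sum of independent bounded variables has mean $O(1)$ and variance $(2\sigma^2+o(1))m$, so the claim follows from the central limit theorem.
\end{proof}

\begin{lem}\label{lem:ext}
If $\theta<1$, then for every initial value $K$ the chain $U$ is almost surely absorbed at $0$.
\end{lem}

\begin{proof}
Let $u_m=(S(m)-m)/(m+1)>-1$ and $\varphi(u)=u-\log(1+u)$. Since $\varphi(u)\sim u^2/2$ as $u\to0$, Lemma \ref{lem:stack}(iii) shows that $(m+1)\varphi(u_m)$ converges in law to a variable of mean $\sigma^2$. By Lemma \ref{lem:stack}(ii),
\[
 (m+1)\,E\Bigl[\log\frac{1+S(m)}{1+m}\Bigr]=\psi(m)-E[(m+1)\varphi(u_m)].
\]
As $\varphi\ge0$, Fatou's lemma and Lemma \ref{lem:stack}(i) bound the upper limit of the right side by $\rho-\sigma^2<0$. Thus there is an $m_0$ such that $E[\log(1+S(m))]\le\log(1+m)$ for all $m>m_0$.

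For each $k$, the process $(\log(1+U_y))_{y\ge k}$, stopped at the first $y\ge k$ with $U_y\le m_0$, is then a non-negative supermartingale and has a finite limit almost surely. On the event $\{U_y\to\infty\}$ one of these countably many processes diverges, so this event has probability zero. Hence $U$ almost surely visits some state infinitely often. Every state $m\ge1$ is transient, because it leads to the absorbing state $0$ with probability $q_1\cdots q_m>0$. So the state visited infinitely often is $0$.
\end{proof}

\section{Preliminaries}\label{sec:prelim}

In this section and the next we assume that $\theta,\tilde\theta<1$, and we write
\[
 M_n=\max_{k\le n}X_k,\qquad I_n=\min_{k\le n}X_k,\qquad R_n=M_n-I_n,\qquad \Lambda_n=R_n+\sqrt n.
\]
The random scale $\Lambda_n$ increases to infinity.

\subsection{Control of oscillations}

Define
\begin{equation}\label{W}
 W_n=X_n-\theta M_n-\tilde\theta I_n,\qquad \kappa=\frac1{1-\max\{0,\theta,\tilde\theta\}}.
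\end{equation}
For a finite interval $J$ of times, let $\osc_JX=\max_JX-\min_JX$, and similarly for $W$. The next lemma holds for every path.

\begin{lem}\label{lem:osc}
For every finite interval $J$ of times, $\osc_JX\le\kappa\osc_JW$.
\end{lem}

\begin{proof}
Let $X$ attain its minimum over $J$ at $u$ and its maximum over $J$ at $v$. If $u\le v$, then $I_v=I_u$ and $M_v=\max\{M_u,X_v\}$, so $0\le M_v-M_u\le X_v-X_u$. If $v<u$, then $M_u=M_v$ and $I_u=\min\{I_v,X_u\}$, so $0\le I_v-I_u\le X_v-X_u$. In both cases
\[
 W_v-W_u=(X_v-X_u)-\theta(M_v-M_u)-\tilde\theta(I_v-I_u)\ge\kappa^{-1}(X_v-X_u).\qedhere
\]
\end{proof}

\subsection{Rarely visited sites}

\begin{lem}\label{lem:rare}
For every integer $K\ge1$, almost surely,
\[
 \#\{y\in[I_n,M_n]:\ \cD_y(n)<K\}=o(\Lambda_n)\qquad\text{as }n\to\infty.
\]
\end{lem}

\begin{proof}
Fix $h\ge1$, and call a site $y\ge0$ \emph{open} if $S_{y+h}\circ\dots\circ S_{y+1}(K)>0$. Each site is open with probability $\e_h=P(U_h>0\mid U_0=K)$, and these events are independent along each residue class modulo $h$. By the strong law of large numbers, the open sites almost surely have density $\e_h$.

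Suppose that $0\le y<M_n-h$ and $\cE_y(n)\le K$. By time $n$ the walk has stepped from $y+h$ to $y+h+1$. Iterating \eqref{domination} and using the monotonicity of the maps $S_z$, we find
\[
 1\le\cE_{y+h}(n)\le S_{y+h}\circ\dots\circ S_{y+1}(K),
\]
so $y$ is open. Therefore, for every $n$,
\[
 \#\{y\in[0,M_n]:\ \cE_y(n)\le K\}\le h+1+\#\{y\in[0,M_n]:\ y\text{ is open}\}.
\]
Since $M_n\le\Lambda_n$ and $\Lambda_n\to\infty$, the right side is almost surely at most $(\e_h+o(1))\Lambda_n$. Lemma \ref{lem:ext} gives $\e_h\to0$ as $h\to\infty$, and hence
\begin{equation}\label{rareright}
 \#\{y\in[0,M_n]:\ \cE_y(n)\le K\}=o(\Lambda_n)\qquad\text{a.s.}
\end{equation}
By \eqref{balance}, $\cD_y(n)<K$ implies $\cE_{y-1}(n)\le K$, so \eqref{rareright} accounts for the sites $y\in[1,M_n]$ in the lemma. Because $\tilde\theta<1$, we may also apply \eqref{rareright} to $-X$, and this accounts for the sites $y\in[I_n,0]$.
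\end{proof}

\section{Proof of the functional limit law}\label{sec:proof}

Given $X_0,\dots,X_n$, the next step has mean $2p_j-1$ and variance $4p_jq_j$, where $j=\cL_{X_n}(n)+1$. Consequently
\begin{equation}\label{decomp}
 X_n=B_n+C_n,\qquad C_n=\sum_{y\in\Z}d(\cL_y(n)),
\end{equation}
where $B$ is a martingale in the natural filtration of $X$. It starts at $0$, its increments are bounded by $2$, and its predictable quadratic variation is
\begin{equation}\label{qv}
 \langle B\rangle_n=\sum_{y\in\Z}\sum_{j=1}^{\cL_y(n)}4p_jq_j\le n.
\end{equation}

\medskip
\textbf{Step 1: The accumulated drift.}

\begin{lem}\label{lem:drift}
Almost surely, $C_n=\rho(M_n-X_n)+\tilde\rho(I_n-X_n)+o(\Lambda_n)$.
\end{lem}

\begin{proof}
It suffices to prove that
\begin{equation}\label{right}
 \sum_{y=X_n+1}^{M_n}\bigl(d(\cL_y(n))-\rho\bigr)=o(\Lambda_n)\qquad\text{a.s.}
\end{equation}
Indeed, by Remark \ref{rem:reflect}, the same statement for $-X$ says that the sites of $[I_n,X_n)$ contribute $\tilde\rho(I_n-X_n)+o(\Lambda_n)$ to $C_n$. The site $X_n$ contributes $O(1)$, and sites outside $[I_n,M_n]$ contribute nothing. We split the sum in \eqref{right} as $A_n+A_n'$, where
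\[
 A_n=\sum_{y=X_n+1}^{M_n}\bigl(\psi(\cD_y(n))-\rho\bigr),\qquad
 A_n'=\sum_{y=X_n+1}^{M_n}\bigl(d(\cL_y(n))-\psi(\cD_y(n))\bigr).
\]
All the summands are bounded in absolute value by $c=1+2\max_j|d(j)|$.

For every $K\ge1$,
\[
 |A_n|\le R_n\sup_{m\ge K}|\psi(m)-\rho|+c\,\#\{y\in[I_n,M_n]:\ \cD_y(n)<K\}.
\]
Divide by $\Lambda_n$, and let $n\to\infty$ and then $K\to\infty$. Lemmas \ref{lem:rare} and \ref{lem:stack}(i) give $A_n=o(\Lambda_n)$ almost surely.

To bound $A_n'$, fix integers $x$ and $m\ge0$, and define for $y>x$
\[
 V^{x,m}_{x+1}=m,\qquad V^{x,m}_{y+1}=S_y(V^{x,m}_y)+\ind{y<0},\qquad
 \Delta^{x,m}_y=d\bigl(\tau_y(V^{x,m}_y)\bigr)-\psi(V^{x,m}_y).
\]
The variable $V_y^{x,m}$ is a function of the coins strictly to the left of $y$, and these are independent of the coins at $y$. By the definition of $\psi$, the $\Delta_y^{x,m}$ are therefore martingale differences for the filtration generated by the coins at sites $\le y$. They are bounded by $c$, so Azuma's inequality gives, for all $\ell,n\ge1$,
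\[
 P\Bigl(\Bigl|\sum_{y=x+1}^{x+\ell}\Delta_y^{x,m}\Bigr|>n^{1/8}\sqrt\ell\Bigr)\le2\exp\Bigl(-\frac{n^{1/4}}{2c^2}\Bigr).
\]
There are $O(n^3)$ triples $(x,m,\ell)$ with $|x|\le n$ and $0\le m,\ell\le n$. By the Borel--Cantelli lemma, almost surely, for all large $n$ and all these triples,
\[
 \Bigl|\sum_{y=x+1}^{x+\ell}\Delta_y^{x,m}\Bigr|\le n^{1/8}\sqrt\ell.
\]
One of the triples is $x=X_n$, $m=\cD_{X_n+1}(n)$, $\ell=M_n-X_n$. For this choice, \eqref{recursion} shows by induction on $y>x$ that $V_y^{x,m}=\cD_y(n)$ and $\tau_y(V_y^{x,m})=\cL_y(n)$. The sum above is then $A_n'$. Hence $|A_n'|\le n^{1/8}\sqrt{R_n}\le\Lambda_n^{3/4}$ for all large $n$, and \eqref{right} follows.
\end{proof}

Substituting Lemma \ref{lem:drift} into \eqref{decomp} and using \eqref{identity}, we obtain
\[
 \sigma^2X_n=B_n+\rho M_n+\tilde\rho I_n+o(\Lambda_n)\qquad\text{a.s.}
\]
In the notation \eqref{W}, this reads $W_n=\sigma^{-2}B_n+o(\Lambda_n)$. Since $\Lambda_n$ increases to infinity, it follows that
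\begin{equation}\label{eta}
 \eta_n:=\max_{k\le n}|W_k-\sigma^{-2}B_k|=o(\Lambda_n)\qquad\text{a.s.}
\end{equation}

\medskip
\textbf{Step 2: The diffusive scale.}

\begin{lem}\label{lem:scale}
The sequence $R_n/\sqrt n$ is tight, and $\eta_n/\sqrt n\to0$ in probability.
\end{lem}

\begin{proof}
Let $B_n^*=\max_{k\le n}|B_k|$. Lemma \ref{lem:osc} with $J=[0,n]$ gives $R_n\le2\kappa\sigma^{-2}B_n^*+2\kappa\eta_n$. By \eqref{eta}, with probability tending to one we have $2\kappa\eta_n\le(R_n+\sqrt n)/2$, and then
\[
 R_n\le4\kappa\sigma^{-2}B_n^*+\sqrt n.
\]
Doob's inequality and \eqref{qv} give $E[(B_n^*)^2]\le4n$, which proves the first claim. Thus $\Lambda_n/\sqrt n$ is tight, and the second claim follows from \eqref{eta}.
\end{proof}

\medskip
\textbf{Step 3: The martingale term.}
Introduce the rescaled processes
\[
 \fX_n(t)=\frac{\sigma X_{\fl{nt}}}{\sqrt n},\qquad
 \fW_n(t)=\frac{\sigma W_{\fl{nt}}}{\sqrt n},\qquad
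 \fB_n(t)=\frac{B_{\fl{nt}}}{\sigma\sqrt n}.
\]
Since $a=1/\sigma$, the first is the process in Theorem \ref{thm:main}. By Lemma \ref{lem:scale},
\begin{equation}\label{close}
 \sup_{t\le T}|\fW_n(t)-\fB_n(t)|\to0\quad\text{in probability, for every }T<\infty.
\end{equation}

\begin{lem}\label{lem:mart}
Both $\fB_n$ and $\fW_n$ converge weakly in $D([0,\infty))$ to a standard Brownian motion.
\end{lem}

\begin{proof}
For a martingale with bounded increments, the functional central limit theorem \cite[Theorem 18.2]{Bil99} gives the convergence of $\fB_n$ provided that $\langle B\rangle_n/n\to\sigma^2$ in probability. By periodicity, $\sum_{j=1}^\ell4p_jq_j-\sigma^2\ell$ is bounded in $\ell$. The numbers $\cL_y(n)$ add up to $n$, and at most $R_n+1$ of them are non-zero. So \eqref{qv} gives $\langle B\rangle_n=\sigma^2n+O(R_n+1)$, and the proviso holds by Lemma \ref{lem:scale}. The statement for $\fW_n$ follows from \eqref{close}.
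\end{proof}

\medskip
\textbf{Step 4: Tightness and identification of the limit.}
Let $w_T(f,r)$ be the supremum of $|f(t)-f(s)|$ over $s,t\in[0,T]$ with $|t-s|\le r$. Lemma \ref{lem:osc} gives $w_T(\fX_n,r)\le\kappa\,w_T(\fW_n,r)$. Since $\fW_n$ converges to a continuous process,
\[
 \lim_{r\to0}\limsup_{n\to\infty}P\bigl(w_T(\fX_n,r)>\e\bigr)=0\qquad\text{for all }\e>0,\ T<\infty.
\]
The same is true of $\fB_n$, and both processes start at $0$. Hence the pairs $(\fX_n,\fB_n)$ are tight, and every subsequential limit $(\fX,\fB)$ has continuous paths. By Lemma \ref{lem:mart}, $\fB$ is a standard Brownian motion.

The definition of $W$ says that
\[
 \fX_n(t)=\fW_n(t)+\theta\sup_{s\le t}\fX_n(s)+\tilde\theta\inf_{s\le t}\fX_n(s).
\]
Convergence in $J_1$ to a continuous path is locally uniform, and running extrema are continuous under locally uniform convergence. By \eqref{close} and the continuous mapping theorem, $\fX$ thus solves \eqref{pbm} with $(\alpha,\beta)=(\theta,\tilde\theta)$, driven by $\fB$.

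It remains to check that $\fX$ does not anticipate $\fB$. Let $s<t$, and let $F_n$ be a fixed bounded continuous function of the values of $(\fX_n,\fB_n)$ at finitely many times in $[0,s]$. Then $E[(\fB_n(t)-\fB_n(s))F_n]=0$. This equality passes to the limit, because \eqref{qv} bounds the second moments uniformly in $n$. So $\fB$ is a continuous martingale with quadratic variation $t$ in the filtration of $(\fX,\fB)$, and by L\'evy's characterization it is a Brownian motion in that filtration.

Pathwise uniqueness for \eqref{pbm} now identifies $\fX$ with the $(\theta,\tilde\theta)$-perturbed Brownian motion driven by $\fB$. All subsequential limits of the tight sequence $\fX_n$ therefore have the law of $Z^{\theta,\tilde\theta}$, and Theorem \ref{thm:main} is proved. \qed

\section{Markovian stacks and the boundary case}\label{sec:scope}

The proof of Lemma \ref{lem:drift} relies on the boundedness of the drift $d(j)$ collected at one site. This fails for general Markovian stacks, where the drift approximation itself is not expected to hold \cite[Section 5]{KP16}. The argument given here is therefore not a substitute for \cite{KMP22} in that generality. Nor does it recover the quantitative tail bounds of \cite[Section 3]{KP16}; it shows that Theorem \ref{thm:main} does not require them.

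When $\theta=1$ or $\tilde\theta=1$, the constant $\kappa$ is infinite and a different limit law holds, on the scale $\sqrt n\log n$. That separate result is stated in \cite[Theorem 1.6]{KP16}, with a reference to \cite{DK12} for the proof, and it is not treated here.

\end{document}
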